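\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}\newcommand{\dv}{\mathbf d}
\newcommand{\hW}{\widehat W}\newcommand{\oR}{\overline R}

\begin{document}
\title{The Exact Memory-Load Tradeoff of Coded Caching with Correlated Files
under Uncoded Placement, and Limits on the Gain of Coded Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider shared-link coded caching with $N$ correlated files and $K$ users,
each with a cache of $M$ files, where every set of $r$ files shares one block.
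Wan, Tuninetti, Ji and Caire gave a converse bound under uncoded cache placement,
met it in special cases, and came within a factor of $2$ of it in general.
We show that their bound is achievable for all parameters and all demands by an
explicit binary delivery scheme. This gives the exact tradeoff under uncoded
placement, also when blocks of all levels $r$ are present together.
We then remove the constraint on the placement. The same scheme is within a factor
of $2$ of the unrestricted optimum for every $r\ge2$, and within a factor of $3$
for every mixture of levels. Finally, we study the worst-case load as
$K\to\infty$. Linear coded placement gains a factor of at most $1+1/(rM+r-1)$,
and for $1\ll M\ll N/r$ arbitrary placement gains a factor of at most $1.762$.
These last two bounds also hold for independent files.
\end{abstract}

\section{Introduction}

Coded caching trades memory at the users for traffic on a broadcast link. The
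caches are filled before the requests are known, in such a way that one coded
transmission can later serve many users. The model and the basic scheme are due to
Maddah-Ali and Niesen (MAN)~\cite{MAN}. For independent files, the optimal load
under uncoded cache placement was found in~\cite{WTP} for $N\ge K$, and by Yu,
Maddah-Ali and Avestimehr (YMA) in general~\cite{YMA18}. This paper treats
libraries whose files overlap. There, a block is wanted by users with different
requests, and the optimal way to combine this effect with repeated requests was
not known.

\subsection{Past Work}

\paragraph*{Coded Caching with Correlated Sources}
Correlation-aware coded caching was studied in~\cite{HTLE16,HTLE17}. Yang and
G\"und\"uz~\cite{YG} let every set of files share a block whose length depends on
the size of the set, called its level. They gave a scheme that works in
single-request rounds, and a cut-set bound. Wan, Tuninetti, Ji and
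Caire~\cite{WTJC}, the closest work to ours, kept a single level $r$ and derived a
converse under uncoded placement. With $t=KrM/N$, they showed it to be tight if the
demands are distinct, if $r\in\{1,2,N-1,N\}$, if $t\in\{0,1,2,K-1,K\}$, or if at
most four files are requested. In the other cases their scheme has a second
sub-phase for users with repeated requests, and is within a factor of $2$ of the
converse. We know of no later work that closes this gap, or that bounds the gain of
coded placement in this model by a constant.

\paragraph*{Converse Bounds for Arbitrary Placement}
For independent files, the bounds in~\cite{WBW,YMA19} add users one at a time and
apply Han's inequality. The best ratio known to us between the uncoded and the
unrestricted optimum is $2.00884$, and $2$ when $N\ge K(K+1)/2$~\cite{YMA19}. The
second converse of~\cite{YMA19} exploits repeated demands, an idea that we also use.

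\subsection{Contributions}
\begin{enumerate}
\item We achieve the converse of~\cite{WTJC} for all parameters and demands, and we
determine the optimal load under uncoded placement in the general model
of~\cite{YG} (Theorem~\ref{thm:exact}).
\item We bound the gain of arbitrary placement by $2$ for a single level $r\ge2$,
and by $3$ in the general model (Theorem~\ref{thm:gap}).
\item For many users, we show that the gain of linear placement vanishes as $r$ or
$M$ grows, whatever the delivery (Theorem~\ref{thm:lin}). For arbitrary placement
and $1\ll M\ll N/r$ we obtain the factor $1.762$ (Theorem~\ref{thm:many}), which
improves on~\cite{YMA19} in this regime already for $r=1$.
\end{enumerate}
Our scheme keeps the MAN placement. It borrows from~\cite{YMA18} the leader users
and the parity identity that makes some XORs redundant, and from~\cite{WTJC} the
indexing of messages by a set of $r-1$ files and a set of users. For distinct
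demands it resembles the cascaded scheme of~\cite{LMYA}. The new ingredients are a
change of variables that absorbs repeated requests, and a two-layer code compatible
with it. For independent files, a related algebraic view of the YMA scheme, through
Reed--Muller codes, is taken in~\cite{Tun}.

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results.
Section~\ref{sec:conv} contains the main converse proofs, and
Section~\ref{sec:ach} the analysis of the scheme. Section~\ref{sec:concl}
concludes. The remaining converse proofs are in the appendices.

\subsection{Notation Convention}
We write $[n]=\{1,\dots,n\}$, $[a:b]=\{a,\dots,b\}$, $x^+=\max\{x,0\}$, and
$\oplus$ for bitwise XOR. We set $\binom ab=0$ if $b<0$ or $b>a$. For a set $\cA$,
the symbols $\cA+j$ and $\cA-j$ mean $\cA\cup\{j\}$ and $\cA\setminus\{j\}$.
Entropies are divided by the file length $B$.

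\section{System Model}\label{sec:model}

The library $W$ consists of independent uniform blocks $W_\cS$,
$\emptyset\ne\cS\subseteq[N]$, where $N\ge2$. File $i$ is $F_i=(W_\cS:i\in\cS)$.
A block of \emph{level} $r=|\cS|$ has $\alpha_rB/\binom{N-1}{r-1}$ bits, where
$\alpha_r\ge0$ and $\sum_r\alpha_r=1$. Thus each file has $B$ bits, and the blocks
of level $r$ have total size $\alpha_rN/r$ files. This is the model of~\cite{YG}.

\paragraph*{Placement Phase}
User $k\in[K]$ stores a function $Z_k$ of $W$ of at most $MB$ bits, where
$0\le M\le H(W)$. The placement is \emph{uncoded} if each $Z_k$ is a subset of the
library bits, and \emph{linear} if each $Z_k$ is an $\mathbb F_2$-linear function
of them. Uncoded placements are linear, and so are all linear codes over fields of
characteristic~$2$.

\paragraph*{Delivery Phase}
Given the demand $\dv\in[N]^K$, the server broadcasts a function $X_\dv$ of $W$ of
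$R(\dv)B$ bits. User $k$ must recover $F_{d_k}$ from $Z_k$ and $X_\dv$. The
delivery is never restricted.

\paragraph*{Load}
A demand has \emph{type} $s$ if it has $s$ distinct entries; let $\mathcal D_s$ be
the set of these demands and $n_0=\min\{N,K\}$. For a distribution $\mu$ on $[n_0]$,
\begin{equation}
R^\star(M,\mu)=\inf\sum_{s}\mu_s\,\E_{\dv\in\mathcal D_s}[R(\dv)],\qquad
\oR^\star(M)=\inf\max_{\dv}R(\dv),
\end{equation}
where $\dv$ is uniform on $\mathcal D_s$ and the infima are over all $B$ and all
schemes. A point mass $\mu$ gives the average load of one type. The law of the type
of a uniform demand gives the average over all demands. These are the two criteria
of~\cite{WTJC}. The subscripts ``u'' and ``lin'' restrict the placement to be
uncoded or linear.

\paragraph*{Single-Level Libraries}
The model of~\cite{WTJC} is the case $\alpha_r=1$. For it we use
\begin{equation}\label{eq:param}
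D=\frac Nr=H(W),\qquad p=\frac rN,\qquad q=\frac MD,\qquad \beta=\frac{r-1}{N-1}.
\end{equation}

\section{Main Results}\label{sec:main}

For $t\in[0:K]$ let
\begin{equation}\label{eq:c}
c^s_{r,t}=\frac{\sum_{j=1}^{s}\binom{N-j}{r-1}\binom{K-j}{t}}
{\binom{N-1}{r-1}\binom Kt}.
\end{equation}
This is the converse bound of~\cite[Theorem~1]{WTJC}. Let $c^s_r(\cdot)$ be its
piecewise linear interpolation on $[0,K]$, and let $c^\mu_r=\sum_s\mu_sc^s_r$.

\subsection{Achievable Scheme}\label{sub:scheme}

Fix a level $r$ and $t\in[0:K]$. Split each block of level $r$ into equal
sub-blocks $W_{\cS,\cV}$, where $\cV\subseteq[K]$ and $|\cV|=t$. User $k$ caches
those with $k\in\cV$.

Given a demand of type $s$, relabel files and users so that the requested files are
$1,\dots,s$ and user $i\in[s]$ requests file $i$. These $s$ users are the
\emph{leaders}. For a set $\cA$ of files or of users, put $\cA^\circ=\cA\cap[s]$;
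its elements name both files and their leaders.

\paragraph*{Precoding}
Let
\begin{equation}\label{eq:pre}
\hW_{\cS,\cV}=\bigoplus_{\cA}W_{\cS,\,(\cV\setminus\cA)\cup\{d_k:k\in\cA\}},
\end{equation}
where $\cA$ ranges over the subsets of $\cV\setminus[s]$, including the empty one,
for which the second index has $t$ elements.

\paragraph*{Inner Code}
Let $\cS^\circ\neq\emptyset$, and let $\cU\subseteq[K]\setminus\cS^\circ$ with
$|\cU|\le t$. For $\cJ\subseteq\cS^\circ$ with $|\cJ|=t+1-|\cU|$, put
\begin{equation}\label{eq:inner}
Y_{\cS,\cU}(\cJ)=\bigoplus_{j\in\cJ}\hW_{\cS,\,\cU\cup(\cJ-j)}.
\end{equation}
Exactly $\binom{|\cS^\circ|-1}{t-|\cU|}$ of these sets $\cJ$ contain
$\min\cS^\circ$. List them in lexicographic order, and let $Y^h_{\cS,\cU}$ be the
value of~\eqref{eq:inner} at the $h$-th one. The list depends on $\cU$ only through
$|\cU|$.

\paragraph*{Outer Code}
Let $\cB\subseteq[N]$ with $|\cB|=r-1$, let $\cQ\subseteq[K]\setminus\cB^\circ$
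with $1\le|\cQ|\le t+1$, and let $1\le h\le\binom{|\cB^\circ|}{t+1-|\cQ|}$. Put
\begin{equation}\label{eq:outer}
C^h_{\cB,\cQ}=\bigoplus_{j\in\cQ^\circ}Y^h_{\cB+j,\,\cQ-j}.
\end{equation}
The server sends $C^h_{\cB,\cQ}$ if and only if $\cQ^\circ\ne\emptyset$ and
$\min(\cB^\circ\cup\cQ^\circ)\in\cQ^\circ$.

\subsection{Optimality under Uncoded Placement}

\begin{thm}[Exact Tradeoff]\label{thm:exact}
For a single-level library with $M=Nt/(Kr)$, $t\in[0:K]$, the scheme above serves
every demand of type $s$ with load $c^s_{r,t}$. For every library and all
$K,M,\mu$,
\begin{equation}\label{eq:exact}
R^\star_{\rm u}(M,\mu)=\min\Big\{\sum_r\alpha_r\,c^\mu_r(Kq_r)\ :\
q_r\in[0,1],\ \sum_r\alpha_r\frac Nr\,q_r\le M\Big\}.
\end{equation}
The worst-case load $\oR^\star_{\rm u}(M)$ equals~\eqref{eq:exact} with $\mu$ the
point mass at $n_0$.
\end{thm}

For a single level,~\eqref{eq:exact} reads $R^\star_{\rm u}(M,\mu)=c^\mu_r(KrM/N)$.
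Hence the converse of~\cite{WTJC} is always tight. For example, take $N=s=5$, $K=6$
and $r=t=3$, which lies outside the cases solved there. The achievable bound
of~\cite[Theorem~3]{WTJC} is $106/120$, and the optimum is $73/120$.

\subsection{Order Optimality under Arbitrary Placement}

\begin{rem}\label{rem:coded}
Theorem~\ref{thm:exact} is false without a restriction on the placement, as an
example from~\cite{HTLE17} shows. For $N=3$, $r=K=2$ and $M=1/4$ we have
$\oR^\star_{\rm u}=7/6$. Let user $k$ store instead the XOR of the $k$-th halves of
the three blocks. The server sends the first halves of the blocks of $F_{d_2}$ and
the second halves of the blocks of $F_{d_1}$. Both users decode, and the load is $1$.
\end{rem}

\begin{thm}[Gain of Coded Placement]\label{thm:gap}
For all $N,K,M,\mu$:
\begin{enumerate}
\item[(i)] $R^\star_{\rm u}(M,\mu)\le2R^\star(M,\mu)$ for a single-level library
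with $r\ge2$;
\item[(ii)] $R^\star_{\rm u}(M,\mu)\le3R^\star(M,\mu)$ for every library.
\end{enumerate}
The same inequalities hold for the worst-case loads.
\end{thm}

\subsection{Systems with Many Users}

The next two results concern single-level libraries with any $r\ge1$. They are
proved in Appendices~\ref{app:lin} and~\ref{app:many}.

\begin{thm}[Linear Placement]\label{thm:lin}
For all $N,r,M$,
\begin{equation}\label{eq:lin}
\liminf_{K\to\infty}\oR^\star_{\rm lin}(M)\ge\frac{1-q}{q+p(1-q)}.
\end{equation}
Consequently, if $M<D$ and $rM+r>1$, then
\[
\limsup_{K\to\infty}\frac{\oR^\star_{\rm u}(M)}{\oR^\star_{\rm lin}(M)}
\le1+\frac1{rM+r-1}.
\]
\end{thm}

\begin{thm}[Arbitrary Placement]\label{thm:many}
For every $\kappa>2/(1+e^{-2})=1.7615\ldots$ there is a number $\Lambda$ with the
following property. If $M\ge\Lambda$ and $D/M\ge\Lambda$, then
$\oR^\star_{\rm u}(M)\le\kappa\,\oR^\star(M)$ for all sufficiently large $K$.
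\end{thm}

\section{Converse Bounds}\label{sec:conv}

\subsection{Preliminaries}

Let $W^{(r)}$ denote the blocks of level $r$, and $W^{(>r)}$ those of higher level.
The first lemma is the standard chain bound~\cite{WBW,YMA19}. The second is a form
of Shearer's inequality~\cite{CGFS}.

\begin{lem}\label{lem:chain}
Suppose that distinct users $u_1,\dots,u_n$ request files $f_1,\dots,f_n$ in $\dv$.
Put $O_j=(Z_{u_1},\dots,Z_{u_j},F_{f_1},\dots,F_{f_{j-1}})$. Then
$R(\dv)\ge\sum_{j\le n}H(F_{f_j}|O_j)$.
\end{lem}
\begin{proof}
Since $X_\dv$ and $O_j$ determine $F_{f_j}$, we have
$H(X_\dv|O_j)=H(F_{f_j}|O_j)+H(X_\dv|O_j,F_{f_j})$. For $j<n$ the last term is at
least $H(X_\dv|O_{j+1})$. Iterate, starting from $R(\dv)\ge H(X_\dv|O_1)$.
\end{proof}

\begin{lem}\label{lem:shearer}
If a random variable $O$ determines $F_i$ for all $i\in\cA$, then
\[
\sum_{i\notin\cA}H(F_i|O)\ge\sum_r r\,H(W^{(r)}|W^{(>r)},O).
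\]
In particular, a single-level library satisfies
$\frac1N\sum_iH(F_i|O)\ge p\,H(W|O)$ for every $O$.
\end{lem}
\begin{proof}
Order the blocks by non-increasing level. Let $h_\cS$ be the entropy of $W_\cS$
given $O$ and the earlier blocks. Then $H(F_i|O)\ge\sum_{\cS\ni i}h_\cS$. If $\cS$
meets $\cA$, then $h_\cS=0$. Otherwise $h_\cS$ is counted for $|\cS|$ indices
$i\notin\cA$.
\end{proof}

Draw $\dv$ uniformly from $\mathcal D_s$, list its files in a random order
$f_1,\dots,f_s$, and let $u_j$ be a random user requesting $f_j$. The joint law is
invariant under permutations of the users and, separately, of the files. So $(u_j)$
and $(f_j)$ are independent uniform sequences without repetition. Hence
$\delta_j=\E H(F_{f_j}|O_j)$ does not depend on $s\ge j$; here $\E$ averages over
the two sequences. By Lemma~\ref{lem:chain}, the $\mu$-average load $R$ of any
scheme satisfies
\begin{equation}\label{eq:master}
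R\ge\sum_s\mu_s\sum_{j\le s}\delta_j=\sum_{j\le n_0}\bar\mu_j\delta_j,
\qquad \bar\mu_j=\sum_{s\ge j}\mu_s.
\end{equation}
The worst-case load is at least the average load of type $n_0$, so it needs no
separate treatment in this section or in Appendix~\ref{app:three}.

The ratio $\binom{K-j}t/\binom Kt=\binom{K-t}j/\binom Kj$ is convex and
non-increasing in $t$, and therefore so is $c^s_r$. Put
$\pi_j=\binom{N-j}{r-1}/\binom{N-1}{r-1}$. Then $\pi_j\le(1-\beta)^{j-1}$ and
$\sum_{j\le N}\pi_j=N/r$. Jensen's inequality for a binomial variable with
parameters $(K,q)$ gives
\begin{equation}\label{eq:upper}
c^s_r(Kq)\le\sum_{j\le s}\pi_j(1-q)^j
\le(1-q)\min\Big\{J,\ \frac1{q+\beta(1-q)}\Big\},\qquad J=\min\{s,N-r+1\}.
\end{equation}
We also use that, for $\theta>0$,
\begin{equation}\label{eq:triangle}
\sum_{i=0}^{n-1}(1-i\theta)^+\ge\frac12\min\Big\{n,\ 1+\frac1\theta\Big\}.
\end{equation}
Indeed, if $(n-1)\theta\le1$, the sum is $n(1-(n-1)\theta/2)\ge n/2$. Otherwise it
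contains all the nonzero terms, and by convexity it is at least
$\frac12+\int_0^\infty(1-x\theta)^+dx$.

\subsection{Proof of the Converse in Theorem~\ref{thm:exact}}

The argument is that of~\cite{WTJC}, applied to all levels at once. Under uncoded
placement, $H(F_{f_j}|O_j)$ counts the bits of $F_{f_j}$ that lie in no earlier
file and in none of the first $j$ caches. A bit of level $r$ stored by exactly $t$
users is counted with probability
\[
\frac{\binom{N-j}{r-1}}{\binom Nr}\cdot\frac{\binom{K-j}t}{\binom Kt}.
\]
Let $T_r$ be the number of users that store a random bit of level $r$. Level $r$
has size $\alpha_rN/r$, and $\binom Nr=\frac Nr\binom{N-1}{r-1}$. So
\eqref{eq:master} and convexity give
\[
R\ge\sum_r\alpha_r\E\,c^\mu_r(T_r)\ge\sum_r\alpha_rc^\mu_r(\E T_r).
\]
The memory constraint makes $q_r=\E T_r/K$ feasible in~\eqref{eq:exact}. \qed

\subsection{Proof of Theorem~\ref{thm:gap}(i)}

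We may assume $q<1$. By~\eqref{eq:master} and Theorem~\ref{thm:exact}, it suffices
to show $\Delta_s\ge c^s_r(Kq)/2$ for each $s$, where
$\Delta_n=\sum_{j\le n}\delta_j$.

For $n\le J$ put $p_n=r/(N-n+1)\le1$. We have $\E H(O_n)\le nM+\Delta_{n-1}$, so
Lemma~\ref{lem:shearer} gives $\delta_n\ge p_n(D-nM-\Delta_{n-1})$. Define
$b_1,\dots,b_J$ by
\[
b_n=p_n\Big(D-nM-\sum_{j<n}b_j\Big).
\]
Since $p_n\le1$, induction gives $\Delta_n\ge\sum_{j\le n}b_j$.

We have $b_1=1-q$ and $(N-j)b_{j+1}=(N-j+1-r)b_j-rM$. The decrements
$\xi_j=b_j-b_{j+1}$ therefore satisfy
\[
\xi_j=\frac{(r-1)b_j+rM}{N-j},\qquad \xi_{j+1}=\frac{N-j-r+1}{N-j-1}\,\xi_j .
\]
With $\gamma=q+\beta(1-q)$, the first decrement is $\xi=\gamma+q/(N-1)>0$. Because
$r\ge2$, the decrements do not increase. Hence $b_j\ge1-q-(j-1)\xi$ for $j\le J$.
Keep the indices for which this bound is positive, and apply~\eqref{eq:triangle}
with $\theta=\xi/(1-q)$:
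\[
\Delta_s\ge\frac{1-q}2\min\Big\{J,\ \frac{1-q+\xi}{\xi}\Big\}.
\]
Finally, $\beta\ge1/(N-1)$ gives
$1-q+\xi=1+\beta(1-q)+q/(N-1)\ge1+1/(N-1)$. As $\gamma\ge q$, it follows that
$\gamma(1-q+\xi)\ge\xi$. So $\Delta_s\ge\frac{1-q}2\min\{J,1/\gamma\}$, and
\eqref{eq:upper} completes the proof. \qed

Part (ii) is proved in Appendix~\ref{app:three}.

\section{Achievable Scheme}\label{sec:ach}

\subsection{An Example}

Let $N=5$, $K=6$, $r=t=3$ and $\dv=(1,2,3,4,5,1)$. We write sets as strings. User
$6$ is the only non-leader. If $6\in\cV$ and $1\notin\cV$, then
$\hW_{\cS,\cV}=W_{\cS,\cV}\oplus W_{\cS,\cV-6+1}$. In all other cases
$\hW_{\cS,\cV}=W_{\cS,\cV}$.

Consider $W_{123,345}$, which users $1$ and $6$ both need. The server sends
\[
C^2_{23,145}=(\hW_{123,345}\oplus\hW_{123,145})
\oplus(\hW_{234,145}\oplus\hW_{234,125})
\oplus(\hW_{235,145}\oplus\hW_{235,124}).
\]
User $1$ caches the last five terms, and so decodes. User $6$ also forms
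\[
C^2_{23,456}=(\hW_{234,456}\oplus\hW_{234,256})
\oplus(\hW_{235,456}\oplus\hW_{235,246}),
\]
which is the XOR of the transmitted messages $C^2_{34,256}$ and $C^2_{35,246}$.
Adding the two displays gives
\[
W_{123,345}\oplus W_{123,145}\oplus W_{234,456}\oplus W_{234,256}
\oplus W_{235,456}\oplus W_{235,246}.
\]
User $6$ caches the last four terms. It obtains $W_{123,145}$ earlier, in Case~2
below. Thus it decodes with no extra transmission.

\subsection{Proof of the Achievability in Theorem~\ref{thm:exact}}

\begin{lem}[Precoding]\label{lem:pre}
For each $\cS$, the map $(W_{\cS,\cV})_\cV\mapsto(\hW_{\cS,\cV})_\cV$ is
invertible. Moreover, for every $\cS$ the following can be computed from the cache
alone.
\begin{enumerate}
\item[(a)] Leader $i$ knows $\hW_{\cS,\cV}$ whenever $i\in\cV$.
\item[(b)] A non-leader $k$ with $d_k=i$ knows $\hW_{\cS,\cV}$ whenever
$i,k\in\cV$. It also knows $\hW_{\cS,\cV'+i}\oplus\hW_{\cS,\cV'+k}$ whenever
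$|\cV'|=t-1$ and $i,k\notin\cV'$.
\end{enumerate}
\end{lem}
\begin{proof}
Treat each bit position separately. In the ring
$\mathbb F_2[x_1,\dots,x_K]/(x_1^2,\dots,x_K^2)$ let
$P=\sum_\cV W_{\cS,\cV}\prod_{v\in\cV}x_v$. Let $\sigma$ be the substitution
\[
x_i\mapsto x_i+\sum_{k>s:\,d_k=i}x_k\quad(i\le s),\qquad x_k\mapsto x_k\quad(k>s).
\]
Every linear form has square zero, so $\sigma$ is well defined, and $\sigma^2$ is
the identity. Expanding shows that the coefficients of $\sigma P$ are the
$\hW_{\cS,\cV}$ of~\eqref{eq:pre}. This proves invertibility.

In characteristic $2$, the partial derivatives $\partial_k$ are well defined on
this ring. User $k$ caches exactly the coefficients of $\partial_kP$, so it knows
$\sigma\partial_kP$. By the chain rule,
\[
\sigma\partial_iP=\partial_i\sigma P\quad(i\le s),\qquad
\sigma\partial_kP=(\partial_k+\partial_i)\sigma P\quad(k>s,\ d_k=i).
\]
The coefficients of the right-hand sides include the quantities in (a) and (b).
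\end{proof}

\begin{lem}[Redundancy]\label{lem:red}
Every $C^h_{\cB,\cQ}$ is an XOR of transmitted messages. Every $Y_{\cS,\cU}(\cJ)$
is an XOR of symbols $Y^h_{\cS,\cU}$ with the same $\cS$ and $\cU$.
\end{lem}
\begin{proof}
If $\cQ^\circ=\emptyset$, then $C^h_{\cB,\cQ}=0$. Any other message that is not
sent has $a=\min(\cB^\circ\cup\cQ^\circ)\in\cB^\circ$. Put $\cB_0=\cB-a$ and
$\cQ_0=\cQ+a$. Then
\[
\bigoplus_{j\in\cQ_0^\circ}C^h_{\cB_0+j,\,\cQ_0-j}
=\bigoplus_{j\in\cQ_0^\circ}\ \bigoplus_{j'\in\cQ_0^\circ-j}
Y^h_{\cB_0+j+j',\,\cQ_0-j-j'}=0,
\]
since each term occurs twice. All the messages on the left have the same range of
$h$. The one with $j=a$ is $C^h_{\cB,\cQ}$. The others have $a$ in their second
index, and so are transmitted.

Similarly, if $a=\min\cS^\circ\notin\cJ$, then
$\bigoplus_{j\in\cJ+a}Y_{\cS,\cU}(\cJ+a-j)=0$. Every set here other than $\cJ$
contains $a$.
\end{proof}

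\paragraph*{Decodability}
Let user $k$ request file $i$. By Lemma~\ref{lem:pre}, it suffices that the user
find $\hW_{\cS,\cV}$ for all $\cS\ni i$ and all $\cV$. When $i\notin\cV$, put
\[
\cB=\cS-i,\qquad \cU=\cV\setminus\cS^\circ,\qquad \cJ=(\cV\cap\cS^\circ)+i .
\]
For every $h\le\binom{|\cS^\circ|-1}{t-|\cU|}$, definitions~\eqref{eq:outer}
and~\eqref{eq:inner} give
\begin{align}
C^h_{\cB,\cU+i}&=Y^h_{\cS,\cU}\oplus
\bigoplus_{j\in\cU^\circ}Y^h_{\cB+j,\,\cU-j+i},\label{eq:dec1}\\
Y_{\cS,\cU}(\cJ)&=\hW_{\cS,\cV}\oplus
\bigoplus_{j\in\cV\cap\cS^\circ}\hW_{\cS,\,\cV-j+i}.\label{eq:dec2}
\end{align}
By Lemma~\ref{lem:red}, the user has all the messages~\eqref{eq:outer}, and the
symbols $Y^h_{\cS,\cU}$ determine the left side of~\eqref{eq:dec2}.

Suppose first that the user is the leader $i$. It knows $\hW_{\cS,\cV}$ if
$i\in\cV$. Let $i\notin\cV$. Every symbol $\hW$ occurring in the sums over $j$
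in~\eqref{eq:dec1} and~\eqref{eq:dec2} has $i$ in its second index, and is known.
So~\eqref{eq:dec1} yields all $Y^h_{\cS,\cU}$, and~\eqref{eq:dec2} yields
$\hW_{\cS,\cV}$.

Now let $k$ be a non-leader. It treats the following cases in order.

\emph{Case 1: $k\in\cV$.} If $i\in\cV$, the symbol is known by
Lemma~\ref{lem:pre}(b). If $i\notin\cV$, then $k\in\cU$. Every symbol $\hW$ in the
two sums over $j$ then has both $i$ and $k$ in its second index, so user $k$
decodes as the leader does.

\emph{Case 2: $k\notin\cV$ and $i\in\cV$.} The user knows
$\hW_{\cS,\cV}\oplus\hW_{\cS,\cV-i+k}$ by Lemma~\ref{lem:pre}(b), and it knows the
second term from Case~1.

\emph{Case 3: $i,k\notin\cV$.} Since $(\cU+k)^\circ=\cU^\circ$,
\[
C^h_{\cB,\cU+i}\oplus C^h_{\cB,\cU+k}=Y^h_{\cS,\cU}\oplus
\bigoplus_{j\in\cU^\circ}
\big(Y^h_{\cB+j,\,\cU-j+i}\oplus Y^h_{\cB+j,\,\cU-j+k}\big).
\]
The two symbols in each bracket use the same set from the list of the inner code.
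That set is contained in $(\cB+j)^\circ$, which contains neither $i$ nor $k$. So
the bracket is an XOR of pairs $\hW_{\cB+j,\cV'+i}\oplus\hW_{\cB+j,\cV'+k}$ with
$i,k\notin\cV'$, and it is known by Lemma~\ref{lem:pre}(b). The user thus obtains
all $Y^h_{\cS,\cU}$. The sum over $j$ in~\eqref{eq:dec2} is known from Case~2,
which gives $\hW_{\cS,\cV}$.

\paragraph*{Performance}
Count the transmitted messages with $\min(\cB^\circ\cup\cQ^\circ)=j\in[s]$. The set
$\cB$ is any $(r-1)$-subset of $[N]\setminus[j]$. The set $\cQ-j$ is any subset of
$[K]\setminus([j]\cup\cB^\circ)$ of some size $u\le t$, and $h$ then takes
$\binom{|\cB^\circ|}{t-u}$ values. By Vandermonde's identity, each $\cB$ accounts for
\[
\sum_u\binom{K-j-|\cB^\circ|}{u}\binom{|\cB^\circ|}{t-u}=\binom{K-j}t
\]
messages. Each message has the length of one sub-block. Hence level $r$ has load
$\alpha_rc^s_{r,t}$ and uses memory $\alpha_rNt/(Kr)$.

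For non-integer $Kq_r$, share the level between the two adjacent integers; rounding
is negligible as $B\to\infty$. Serving the levels separately
achieves~\eqref{eq:exact}. The placement does not depend on $s$, and $c^s_r$ is
non-decreasing in $s$. This gives the statement on the worst case. \qed

\section{Conclusions}\label{sec:concl}

The optimal load of coded caching with correlated files under uncoded placement is
given by~\eqref{eq:exact}, for every demand type and every mixture of levels. Coded
placement can lower it only by a constant factor. With many users, linear placement
gains almost nothing once $r$ or $M$ is large. The exact tradeoff under arbitrary
placement remains open, as it does for independent files. We do not claim that the
constants $2$, $3$ and $1.762$ are optimal, and our proofs of
Theorems~\ref{thm:lin} and~\ref{thm:many} need a very large number of users.

\appendices

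\section{Proof of Theorem~\ref{thm:gap}(ii)}\label{app:three}

\paragraph*{A Bound for One Level}
For $p=r/N=1/D$ and $q\in[0,1]$, we claim that
\begin{equation}\label{eq:three}
c^s_r(Kq)\le3\sum_{j\le s}\big(1-(j-1)p-jq\big)^+ .
\end{equation}
By continuity we may assume $0<q<1$. Apply~\eqref{eq:triangle} with
$\theta=(p+q)/(1-q)$. The right side of~\eqref{eq:three} is then at least
$\frac32(1-q)\min\{s,\frac{D+1}{1+Dq}\}$. By~\eqref{eq:upper}, the left side is at
most $(1-q)\min\{s,y\}$, where $y=\sum_{j\le N}\pi_j(1-q)^{j-1}$. So it suffices to
show $y\le\frac32\frac{D+1}{1+Dq}$.

The $\pi_j$ lie in $[0,1]$ and sum to $D$. Hence $y$ is at most the linear
interpolation at $D$ of $n\mapsto(1-(1-q)^n)/q$, and by concavity
$y\le(1-(1-q)^D)/q$. If $q(D+3)\ge2$, the bound $y\le1/q$ suffices. Otherwise use
$(1-q)^D\ge e^{-u}$ with $u=Dq/(1-q)$, and $1-e^{-u}\le u/(1+u/2)$. These give
$y\le D/(1-q+Dq/2)$. This is at most $\frac32\frac{D+1}{1+Dq}$ exactly when
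$q(D^2+3D+6)\le2(D+3)$, which holds for $q<2/(D+3)$.

\paragraph*{Separating the Levels}
For $j\in[n_0]$ put $A_r=\alpha_rN/r$, $v_{r,j}=(1-(j-1)r/N)^+$, and
\[
a_{r,j}=\E H(W^{(r)}|W^{(>r)},O_j),\qquad
z_{r,j}=\E H(Z_{u_1},\dots,Z_{u_j}\,|\,W^{(>r)},F_{f_1},\dots,F_{f_{j-1}}).
\]
Then $z_{0,j}=0$ and $z_{N,1}\le M$. Lemma~\ref{lem:shearer} gives
$\delta_j\ge\sum_r\frac rNa_{r,j}$. A block of level $r$ lies in none of the first
$j-1$ files with probability at least $v_{r,j}$. So, by the chain rule,
\[
a_{r,j}\ge A_rv_{r,j}-(z_{r,j}-z_{r-1,j}).
\]
Han's inequality~\cite[Theorem~17.6.1]{CT} states that the average conditional
entropy of $j$ out of $K$ variables, divided by $j$, is non-increasing in $j$.
Since further conditioning reduces entropy, we get
$\zeta_{r,j}:=z_{r,j}/j-z_{r,j+1}/(j+1)\ge0$, where $z_{r,n_0+1}:=0$.

Fix $\lambda\ge0$. Define weights $\omega_{r,j}\in[0,\bar\mu_jr/N]$ by
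\[
\Omega_{r,n}:=\sum_{j\le n}j\,\omega_{r,j}
=\min\Big\{\lambda,\ \frac rN\sum_{j\le n}j\bar\mu_j\Big\}.
\]
The sums $\Omega_{r,n}$ are non-decreasing in $r$. Summing by parts, first in $j$
and then in $r$, gives
\[
\sum_{r,j}\omega_{r,j}(z_{r,j}-z_{r-1,j})
=\sum_{n,r}\Omega_{r,n}(\zeta_{r,n}-\zeta_{r-1,n})
\le\sum_n\Omega_{N,n}\zeta_{N,n}\le\lambda M .
\]
By~\eqref{eq:master}, $R\ge\sum_{r,j}\omega_{r,j}a_{r,j}$. Therefore
$R+\lambda M\ge\sum_rA_r\sum_j\omega_{r,j}v_{r,j}$.

Let $j^*$ be the first index with $\omega_{r,j^*}<\bar\mu_{j^*}r/N$, and put
$q_r=v_{r,j^*}/j^*\in[0,1]$. If there is no such index, put $q_r=0$. Since
$v_{r,j}/j$ is non-increasing in $j$,
\[
\sum_j\omega_{r,j}v_{r,j}
=\lambda q_r+\frac rN\sum_j\bar\mu_j(v_{r,j}-jq_r)^+
\ge\lambda q_r+\frac r{3N}\,c^\mu_r(Kq_r),
\]
where the last step is~\eqref{eq:three} averaged over $s$. With $M'=\sum_rA_rq_r$,
Theorem~\ref{thm:exact} now gives
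\[
R+\lambda M\ge\tfrac13R^\star_{\rm u}(M',\mu)+\lambda M'.
\]
The function $\frac13R^\star_{\rm u}(\cdot,\mu)$ is convex, piecewise linear and
non-increasing. Choose $-\lambda$ to be a subgradient of it at $M$. Then
$R\ge\frac13R^\star_{\rm u}(M,\mu)$. \qed

\section{Proof of Theorem~\ref{thm:lin}}\label{app:lin}

We sort the library into layers according to how widely it is cached, in the manner
of a Harder--Narasimhan filtration~\cite{HN}, and then bound the load layer by layer.

Identify a linear function of $W$ with the subspace of linear forms that it spans.
Its entropy is then its dimension divided by $B$, and $I(U;U')=H(U\cap U')$ for
linear $U,U'$. Fix an integer $m\ge1$ and $\varepsilon>0$, and put $\theta_a=a/m$.
For a nonempty set of users $\cP$ and any $U$ jointly distributed with $W$, define
\[
\Gamma_\cP(a,U)=\frac1{|\cP|}\sum_{k\in\cP}I(U;Z_k)-\theta_aI(U;W),\qquad
G_\cP(a)=\sup_U\Gamma_\cP(a,U)\in[0,D].
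\]
The next lemma is the entropy form of a known fact about Brascamp--Lieb
inequalities on finite groups (see~\cite{BJ}). We include the convolution proof.

\begin{lem}\label{lem:BL}
If the placement is linear, then $G_\cP(a)$ is attained by a linear $U$.
\end{lem}
\begin{proof}
For a random library value $V$, let
$\Psi(V)=\theta_aH(V)-\frac1{|\cP|}\sum_{k\in\cP}H(Z_k(V))$. Up to a constant,
$\Gamma_\cP(a,U)$ is the average of $\Psi$ over the conditional laws of $W$ given
$U$. Also, $\Psi$ is invariant under translation. It therefore suffices to find a
maximizer of $\Psi$ that is uniform on a coset of a subspace; we then take $U$
linear with that subspace as its kernel.

Let $V,V'$ be independent copies of a maximizer of largest entropy. We have
\[
2H(V)=H(V+V')+H(V|V+V'),\quad
2H(Z_k(V))\ge H(Z_k(V+V'))+H(Z_k(V)|V+V').
\]
So $2\Psi(V)$ is at most $\Psi(V+V')$ plus an average of values of $\Psi$. Hence
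$V+V'$ is a maximizer too, and $H(V+V')=H(V)$. This makes $V+V'$ independent of
$V'$. The law of $V$ is thus invariant under the differences of its support points,
so it is uniform on a coset.
\end{proof}

\paragraph*{Choice of the Users and the Demand}
Let $\Xi(\cP)=\sum_{a=1}^mG_\cP(a)\in[0,mD]$, and suppose $K\ge N^n$ with
$n=\lfloor mD/\varepsilon\rfloor+1$. Start from any set $\cP$ of $N^n$ users.
Whenever a subset of size $|\cP|/N$ has $\Xi$ larger by more than $\varepsilon$,
replace $\cP$ by it. This happens at most $n-1$ times. Split the final set $\cP$
into equal parts $\cP_1,\dots,\cP_N$. Choose a demand in which $\cP_i$ requests
file $i$, and let $X$ be its message.

\paragraph*{The Filtration}
Let $U_a$ be a linear maximizer of $\Gamma_\cP(a,\cdot)$, with $U_0=W$ and $U_m=0$.
The function $U\mapsto\dim(U\cap Z_k)$ is supermodular, so
\[
\Gamma_\cP(a-1,U_a+U_{a-1})+\Gamma_\cP(a,U_a\cap U_{a-1})
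\ge G_\cP(a-1)+G_\cP(a)+\tfrac1mH(U_a|U_{a-1}).
\]
It follows that $U_a\subseteq U_{a-1}$. Put
$\varepsilon_{i,a}=G_{\cP_i}(a)-\Gamma_{\cP_i}(a,U_a)\ge0$. By the choice of $\cP$,
\begin{equation}\label{eq:slack}
\frac1N\sum_i\sum_{a=1}^m\varepsilon_{i,a}
=\frac1N\sum_i\Xi(\cP_i)-\Xi(\cP)\le\varepsilon .
\end{equation}

\paragraph*{One Layer}
For every function $E$ of $W$, we claim that
\begin{equation}\label{eq:layer}
\frac1{|\cP_i|}\sum_{k\in\cP_i}\big[I(E;Z_k|U_a)-I(E;Z_k|U_{a-1})\big]
\le\theta_a\big[H(E|U_a)-H(E|U_{a-1})\big]+\varepsilon_{i,a}.
\end{equation}
Let $T_k=(Z_k+U_a)\cap U_{a-1}$. Counting dimensions gives
$H(Z_k|T_k)=H(Z_k|U_{a-1})$. As $T_k\subseteq U_{a-1}$, this implies
$I(E;Z_k|T_k)\le I(E;Z_k|U_{a-1})$. Also
$I(E;Z_k|U_a)=I(E;T_k|U_a)+I(E;Z_k|T_k)$. So the $k$-th bracket on the left
of~\eqref{eq:layer} is at most $I(E;T_k|U_a)$.

Following the copy technique of~\cite{ZY}, let $E'$ have the same conditional law
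as $E$ given $U_{a-1}$, and be independent of $W$ given $U_{a-1}$. Then
\[
I(E;T_k|U_a)=I(E';T_k|U_a)\le I(E';Z_k|U_a),\qquad
I(E';W|U_a)=H(E|U_a)-H(E|U_{a-1}).
\]
Now~\eqref{eq:layer} follows from $\Gamma_{\cP_i}(a,(U_a,E'))\le G_{\cP_i}(a)$.

\paragraph*{Summing the Layers}
Put
\[
w_a=H(W|U_a),\qquad x_a=H(X|U_a),\qquad \varphi_a=\frac1N\sum_iH(F_i|X,U_a).
\]
All three vanish at $a=0$. Write $\nabla x_a=x_a-x_{a-1}$, and likewise for $w$ and
$\varphi$. Take $E=(X,F_i)$. For $k\in\cP_i$, decodability gives
$I(E;Z_k|U_a)\ge I(F_i;Z_k|X,U_a)=H(F_i|X,U_a)$. Sum~\eqref{eq:layer} over the
first $a$ layers, average over $i$, and use~\eqref{eq:slack}:
\[
\sum_{b\le a}(1-\theta_b)\nabla\varphi_b\le\sum_{b\le a}\theta_b\nabla x_b+\varepsilon .
\]
The left side equals $(1-\theta_a)\varphi_a+\frac1m\sum_{b<a}\varphi_b$, which is
non-decreasing in each $\varphi_b$. By Lemma~\ref{lem:shearer},
$\varphi_b\ge p(w_b-x_b)$. Substituting this, we get for every $a$
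\[
\sum_{b\le a}\Big[\big(\theta_b+p(1-\theta_b)\big)\nabla x_b
-p(1-\theta_b)\nabla w_b\Big]\ge-\varepsilon .
\]
The weights $1/(\theta_b+p(1-\theta_b))$ are positive, non-increasing and at most
$D$. Summation by parts with these weights gives
\[
H(X)=x_m\ge\sum_{b=1}^m p\,\nabla w_b\,g(\theta_b)-\varepsilon D,\qquad
g(\theta)=\frac{1-\theta}{\theta+p(1-\theta)} .
\]
The numbers $p\nabla w_b$ form a probability vector. Summing the inequalities
$\Gamma_\cP(b-1,U_{b-1})\ge\Gamma_\cP(b-1,U_b)$ gives
$\sum_b\theta_{b-1}\nabla w_b\le M$. So the mean of $\theta_b$ under this vector is
at most $q+1/m$. Since $g$ is convex and decreasing on $[0,1]$,
\[
H(X)\ge g(\min\{1,q+1/m\})-\varepsilon D .
\]
The required number of users depends neither on $B$ nor on the scheme. Letting
$m\to\infty$ and $\varepsilon\to0$ proves~\eqref{eq:lin}.

By Theorem~\ref{thm:exact} and~\eqref{eq:upper}, the limiting ratio is at most
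\[
\frac{q+p(1-q)}{q+\beta(1-q)}\le1+\frac{p-\beta}{q+\beta}.
\]
Finally, $0\le p-\beta\le1/N$ and $q+\beta\ge(rM+r-1)/N$. \qed

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

We may assume $\kappa<2$. Fix $\rho$ with $1/\kappa<\rho<(1+e^{-2})/2$, and put
\[
x^*=\rho/\sqrt{2\rho-1},\qquad n=\lfloor x^*/q\rfloor,\qquad L=\lceil M/\rho\rceil .
\]
Let $K\ge nN^L$. Suppose that a scheme has worst-case load $R$ with
$R+1\le\rho/q$. We derive a contradiction when $M$ and $1/q$ are large. The
constants in $O(\cdot)$ depend only on $\rho$.

\paragraph*{Repeated Demands Bound the Joint Entropy of Caches}
Let $\cP_0=[K]$ and let $Q_0$ be constant. For $\ell=1,\dots,L$, choose a demand in
which every file is requested by at least $nN^{L-\ell}$ users of $\cP_{\ell-1}$.
Let $X_\ell$ be its message. By Lemma~\ref{lem:shearer}, some file $i_\ell$
satisfies
\[
\eta_\ell:=H(F_{i_\ell}|Q_{\ell-1},X_\ell)\ge p\,H(W|Q_{\ell-1},X_\ell).
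\]
Let $\cP_\ell$ be the users of $\cP_{\ell-1}$ that request this file, and let
$Q_\ell=(Q_{\ell-1},X_\ell,F_{i_\ell})$.

We have $H(W|Q_\ell)\ge D-\ell(R+1)\ge D(1-\ell\rho/M)$, and hence
$\eta_\ell\ge1-\ell\rho/M$. For $k\in\cP_\ell$, the pair $(Z_k,X_\ell)$ determines
$F_{i_\ell}$, so $H(Z_k|Q_\ell)\le H(Z_k|Q_{\ell-1})-\eta_\ell$. With
$y=\ell\rho/M$, every $k\in\cP_L$ and every $\ell\in[0:L]$ therefore satisfy
\[
H(Z_k|Q_\ell)\le M\Big(1-\frac{y-y^2/2}{\rho}\Big)+\frac y2 .
\]
Choose distinct users $u_1,\dots,u_n\in\cP_L$. For $j\le n$ and $x=jq$,
\begin{align*}
p\,H(W|Z_{u_1},\dots,Z_{u_j})&\ge p\,H(W|Q_\ell)-p\sum_{i\le j}H(Z_{u_i}|Q_\ell)\\
&\ge1-y-x\Big(1-\frac{y-y^2/2}\rho\Big)-O(1/M).
\end{align*}
Take $\ell$ such that $y$ is within $\rho/M$ of $(1-\rho/x)^+$. This gives
\begin{equation}\label{eq:psi}
p\,H(W|Z_{u_1},\dots,Z_{u_j})\ge\psi(jq)-O(1/M),\qquad
\psi(x)=\begin{cases}1-x,&x\le\rho,\\[1mm]
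\dfrac\rho{2x}-\dfrac{2\rho-1}{2\rho}\,x,&x\ge\rho.\end{cases}
\end{equation}

\paragraph*{The Chain Bound}
Using Lemma~\ref{lem:shearer}, choose requests $f_1,\dots,f_n$ for these users, one
at a time, such that $H(F_{f_j}|O_j)\ge p\,H(W|O_j)$. By Lemma~\ref{lem:chain}, the
terms $H(F_{f_j}|O_j)$ sum to at most $R$. Hence
$H(W|O_j)\ge H(W|Z_{u_1},\dots,Z_{u_j})-R$. Since $pR\le1/M$, \eqref{eq:psi} yields
\begin{align*}
\rho\ge qR&\ge q\sum_{j\le n}\psi(jq)-O(1/M)
=\int_0^{x^*}\psi(x)\,dx-O(q+1/M)\\
&=\frac\rho2+\frac\rho4\ln\frac1{2\rho-1}-O(q+1/M).
\end{align*}
The logarithm exceeds $2$, because $2\rho-1<e^{-2}$. This is a contradiction once
$\Lambda$ is large.

Hence $\oR^\star(M)\ge\rho/q-1$. On the other hand, $\oR^\star_{\rm u}(M)\le1/q$ by
Theorem~\ref{thm:exact} and~\eqref{eq:upper}. As $\kappa\rho>1$, the theorem
follows after increasing $\Lambda$ if necessary. \qed

\end{document}
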